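\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sr}{\mathsf r}
\newcommand{\sT}{\mathsf T}

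\begin{document}

\title[Ergodic hypothesis for compressible fluids]{On the ergodic hypothesis for compressible fluid flows driven by additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic Navier--Stokes system for a compressible fluid with hard sphere pressure on the three-dimensional torus. The fluid is subject to a steady force, a linear friction, and a spatially uniform additive white noise. We prove three statements. (i) The ergodic hypothesis can fail. For any viscosity there is an arbitrarily small smooth force such that, with a one-dimensional noise, the time averages of every dissipative martingale solution starting in an open set of data diverge almost surely, although all moments of the energy stay bounded. (ii) The divergence is caused by the noise: without it, the solutions starting in that set converge to steady states. (iii) If the noise acts in all directions, then for every small force the stationary solution is unique and governs the time averages of all solutions.
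\end{abstract}

\keywords{Navier--Stokes system, compressible fluid, additive noise, ergodic hypothesis, null recurrence}

\maketitle
\tableofcontents

\section{Introduction}

Noise is added to the equations of fluid mechanics in the expectation that it simplifies their statistics. The most modest form of this expectation is the \emph{ergodic hypothesis}:
\begin{quotation}
\emph{Along any solution, the average of an observable over the time interval $[0,T]$ has a limit as $T\to\infty$.}
\end{quotation}
A stronger form asks that the limit be the same for all solutions with the same conserved quantities.

For \emph{incompressible} fluids with additive noise, unique ergodicity holds in the plane even for very degenerate forcing, see Hairer and Mattingly \cite{HM}. In three dimensions it holds for Markov selections when the noise is non-degenerate \cite{DPD,Rom}. In finite-dimensional fluid models, degenerate additive noise may produce several invariant measures, see \cite{CZH} and the related work \cite{HS}.

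Much less is known for \emph{compressible} fluids. Stationary solutions were constructed in \cite{BFHM}, and invariant measures in one space dimension in \cite{CGT}. Breit, Feireisl and Hofmanov\'a \cite{BFH} proved that, for the hard sphere pressure, solutions are ultimately bounded and their averaged laws converge to a stationary solution along a subsequence. They were motivated by the ergodic hypothesis, but left open both the convergence of time averages and the uniqueness of the limit. Fanelli, Feireisl and Hofmanov\'a \cite{FFH} formulated the hypothesis for deterministic compressible flows in the form used here, and reduced it to a uniqueness property of stationary statistical solutions. It is still listed as a central problem in \cite{FLSY}.

We show that the hypothesis is false for the \emph{compressible Navier--Stokes system} with additive noise,
\begin{align}
\D\vr+\Div(\vr u)\,\D t&=0,\label{E1}\\
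\D(\vr u)+\big[\Div(\vr u\otimes u)+\nabla p(\vr)\big]\D t&=\big[\Div\bS(\nabla u)+\vr\,(g-\kappa u)\big]\D t+\vr\,\sigma\,\D W,\label{E2}\\
\bS(\nabla u)&=\mu\Big(\nabla u+\nabla^tu-\frac2d\Div u\,\mathbb I\Big)+\lambda\Div u\,\mathbb I,\label{E3}
\end{align}
posed on the torus $Q=(\R/2\pi\Z)^d$. Here $\mu>0$, $\lambda\ge0$, the force $g=g(x)$ is steady, and $\sigma$ is a constant matrix, so the noise describes random shaking. The friction $\kappa>0$ keeps the mean flow bounded, as a no-slip wall would. For $d=3$, and for any viscosity and any hard sphere pressure, we find one small force $g$ and one friction $\kappa$ with the following properties.
\begin{itemize}
\item {\bf No noise.} The solutions starting in a certain open set of data converge to steady states.
\item {\bf Noise in one direction.} For a suitable $\sigma$ of rank one, the time averages of all solutions starting in that set diverge almost surely.
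\item {\bf Noise in all directions.} For every invertible $\sigma$, the stationary solution is unique and the time averages of all solutions converge to its law.
\end{itemize}
The last statement holds for every small force, in dimensions two and three. All three concern \emph{every} dissipative martingale solution with the given data, vacuum included. No uniqueness or selection of solutions is assumed.

To our knowledge, no earlier example shows time averages of a Navier--Stokes system, compressible or not, diverging almost surely under additive white noise. The known examples of divergence are of other kinds. Attracting heteroclinic cycles produce it in ordinary differential equations \cite{Gau}, and in diffusions whose noise vanishes on a boundary \cite{BRY}. Chaotic dynamics for the deterministic incompressible system was obtained recently in \cite{Chaos}. Our mechanism is null recurrence between two invariant states. It is familiar for one-dimensional diffusions and skew products with invariant end points \cite{Lem,BM}, and the task is to make the fluid equations produce it.

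The starting point is that a compressible fluid can exchange momentum with a force of zero mean, because $\int\vr g\,\D x$ need not vanish. This resembles the form drag of Charney and DeVore \cite{CDV}. The proof has three steps.
\begin{itemize}
\item {\bf Reduction.} In the frame moving with the mean velocity $V$, the noise disappears and the force stays small, however large $V$ becomes. The rest of the solution is therefore determined by the history of $V$, up to an exponentially small error. We combine the relative energy \cite{FJN} with a pressure corrector as in \cite{FZZ,BFH}, and remove the memory by the method of special solutions for delay equations \cite{Chi}.
\item {\bf Design.} The Doppler shift makes the drag a nonlinear function of $V$. We choose the Fourier modes of $g$ so that $(V_1,V_2)$ is attracted to a circle. A reflection symmetry turns two points of this circle into invariant states.
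\item {\bf Null recurrence.} The noise acts on $V_3$, which in turn moves $(V_1,V_2)$ along the circle. We tune $g$ so that both invariant states are neutral on average. A logarithmic coordinate on the circle then behaves like a centered random walk, and each state dominates the time averages infinitely often.
\end{itemize}

We point out the limits of these results. The domain is periodic and the noise is spatially uniform, whereas \cite{BFH} treats the no-slip condition and general noise. The linear friction lies outside the sublinear class of forces considered there. The counterexample requires tuning two parameters of the force, and we do not claim that it is generic. The no-slip problem, and uniqueness for large forces or spatially non-uniform noise, are not settled here.

The paper is organized as follows. Section \ref{s2} contains the hypotheses and the main results. Section \ref{s3} provides the global in time estimates, and Section \ref{s4} the equation for the mean flow. The force is built in Section \ref{s5}, and the divergence of time averages is proved in Section \ref{s6}. Section \ref{s7} deals with unique ergodicity.

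\section{Mathematical framework and main results}\label{s2}

We write $\av{\cdot}$ for the mean over $Q$. The symbols $\|\cdot\|$ and $\|\cdot\|_s$ denote the norms of $L^2(Q)$ and $W^{s,2}(Q)$ for the normalized measure.

\subsection{Pressure--density equation of state}
The mean density is conserved, and we normalize it to one. We assume that, for some $\bar\vr>1$,
\begin{equation}\label{p1}
p\in C^1[0,\bar\vr)\cap C^\infty(0,\bar\vr),\quad p(0)=0,\quad p'>0\ \text{ in }(0,\bar\vr),\quad \lim_{\vr\to\bar\vr-}p(\vr)=\infty .
\end{equation}
We set
\[
P(\vr)=\vr\int_1^\vr\frac{p(y)}{y^2}\,\D y,\qquad c^2=p'(1),\qquad \nu=2\mu\Big(1-\frac1d\Big)+\lambda .
\]

\subsection{Driving force}
The force $g\in C^\infty(Q;\R^d)$ has zero mean, $\kappa\in(0,1]$, and $\sigma\in\R^{d\times d}$. The process $W$ is a $d$-dimensional Wiener process.

\subsection{Dissipative martingale solutions}

\begin{Definition}\label{def}
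A stochastic basis, a Wiener process $W$ on it, and adapted fields $\vr,u$ form a \emph{dissipative martingale solution} on $[0,\infty)$ if the following holds almost surely:
\begin{enumerate}[(a)]
\item $0\le\vr\le\bar\vr$, $\av\vr=1$, and $\vr,\vr u\in C_{\rm weak,loc}([0,\infty);L^2)$;
\item $u\in L^2_{\rm loc}([0,\infty);W^{1,2})$ and $p(\vr)\in L^1_{\rm loc}([0,\infty);L^1)$;
\item equations \eqref{E1}, \eqref{E2} hold when tested with functions in $C^1(Q)$ and integrated over any bounded time interval;
\item the energy $E=\av{\frac12\vr|u|^2+P(\vr)}$ belongs to $L^\infty_{\rm loc}[0,\infty)$, and, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{EI}
\D E+\av{\bS(\nabla u):\nabla u+\kappa\vr|u|^2}\,\D t\le\Big(\av{\vr u\cdot g}+\tfrac12|\sigma|^2\Big)\D t+\av{\vr u}\cdot\sigma\,\D W .
\end{equation}
\end{enumerate}
\end{Definition}

This is the periodic version of the definition in \cite{BFH}, except that we do not need the renormalized equation of continuity. We write
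\[
V=\av{\vr u},\qquad v=u-V,\qquad E_0=\operatorname*{ess\,lim}_{t\to0+}E(t).
\]
Jensen's inequality gives $|V(0)|^2\le2E_0$.

The existence theory is developed in \cite{BFHbook,BFH}, but our proofs do not use it. The class of solutions is not empty for the small forces considered below. Indeed, the a priori bound in Lemma \ref{L2} does not depend on $V$, so smooth data close to any uniform state $(\vr,u)=(1,V_0)$ give rise to a global regular solution.

\subsection{Stationary solutions and time averages}
A solution is \emph{stationary} if the law of the process $(\vr,\vr u)$ is invariant under time shifts. The \emph{empirical measures} of a solution are the random probability measures
\[
\mathfrak e_T=\frac1T\int_0^T\delta_{(\vr,\vr u)(t)}\,\D t\quad\text{on}\quad L^2(Q)\times L^2(Q;\R^d).
\]
The ergodic hypothesis says that $\mathfrak e_T$ converges narrowly, almost surely. Narrow convergence can be tested with bounded Lipschitz functions of the equivalent variables $(\vr,\vr v,V)$, and we shall do so.

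\subsection{Main results}

\begin{Theorem}[Failure of the ergodic hypothesis]\label{T1}
Let $d=3$, $\mu>0$, $\lambda\ge0$, and let $p$ satisfy \eqref{p1}. Let $M>c^2$, $m\in\mathbb N$ and $\eta>0$. Then there are $\ep\in(0,\eta)$, a trigonometric polynomial $g$ with $\|g\|_{C^m}<\eta$, and a non-empty open set $\mathcal O\subset\{V\in\R^3:|V|<c\}$ with the following property. Let $\kappa=\ep^2$, and consider any dissipative martingale solution such that
\begin{equation}\label{data}
E_0\le M,\qquad V(0)\in\mathcal O\qquad\text{a.s.}
\end{equation}
\begin{enumerate}[\rm(i)]
\item Let $\sigma=\ep\,\be_3\otimes\be_3$. Then $\sup_{t\ge0}\E[E(t)^n]<\infty$ for every $n$, but almost surely
\[
\liminf_{T\to\infty}\frac1T\int_0^T\av{\vr u_1}\,\D t<\limsup_{T\to\infty}\frac1T\int_0^T\av{\vr u_1}\,\D t .
\]
More precisely, the system has two ergodic stationary solutions, whose laws at a fixed time $\mathfrak m_+$ and $\mathfrak m_-$ are distinct. Almost surely, both $\mathfrak m_+$ and $\mathfrak m_-$ are accumulation points of $\mathfrak e_T$ as $T\to\infty$.
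\item Let $\sigma=0$. Then $(\vr,\vr u)(t)$ converges in $L^2$ to a steady solution as $t\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Unique ergodicity]\label{T2}
Let $d=2,3$. There is $\ep_0=\ep_0(p,\mu,\lambda)>0$ such that the following holds whenever $\|g\|_8\le\ep_0$, $\kappa\in(0,1]$ and $\sigma$ is invertible. There is a stationary solution, and the law of $(\vr,\vr u)$ is the same for all stationary solutions. If $\mathfrak m$ denotes its marginal at a fixed time, then every dissipative martingale solution satisfies $\mathfrak e_T\to\mathfrak m$ narrowly, almost surely.
\end{Theorem}

The noise in Theorem \ref{T2} may be arbitrarily strong or arbitrarily weak. The theorem applies in particular to the force of Theorem \ref{T1}, if $m\ge8$ and $\eta$ is small. Both results rest on the following one.

\begin{Theorem}[Slaving to the mean flow]\label{T3}
Let $d=2,3$ and $\|g\|_8\le\ep_0$. To every continuous path $V:\R\to\R^d$ one can assign regular fields $(r^V,w^V)$, whose values at time $t$ depend only on $V|_{(-\infty,t]}$, such that the following holds. For any $\sigma$ and any dissipative martingale solution, with $V=\av{\vr u}$ extended by $V(0)$ to negative times,
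\[
\|(\vr-r^V)(t)\|+\|(\vr v-r^Vw^V)(t)\|\le C\sqrt{1+E_0}\;e^{-\gamma t},\qquad t\ge0,\quad\text{a.s.}
\]
The constants $C,\gamma>0$ depend only on $p,\mu,\lambda$.
\end{Theorem}

\section{Global in time estimates}\label{s3}

In this section $g=\ep f$. The constants $C$, and the smallness required of $\ep$, depend only on $p,\mu,\lambda$ and on a bound for $\|f\|_8$. The exponential rates obtained below depend only on $p,\mu,\lambda$. We fix $\gamma\in(0,1]$ so small that each of them, for squared norms, exceeds $10\gamma$. For a path $h$ and $\beta>0$ we put
\[
|h|_{\beta,t}=\sup_{t'\le t}e^{-\beta(t-t')}|h(t')| .
\]

\subsection{Removing the noise}
Testing \eqref{E2} with constants gives
\begin{equation}\label{mean}
\D V=\big(\av{\vr g}-\kappa V\big)\D t+\sigma\,\D W .
\end{equation}
For $\varphi\in C^1(Q;\R^d)$ the function $\av{\vr\varphi}$ is absolutely continuous in time. We apply It\^o's product rule to $V\cdot\av{\vr\varphi}$ and subtract the result from \eqref{E2}. The stochastic integrals cancel. With $D_V=\partial_t+V(t)\cdot\nabla$ we obtain, in the weak sense,
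\begin{equation}\label{F}
\begin{gathered}
D_V\vr+\Div(\vr v)=0,\qquad\av\vr=1,\qquad\av{\vr v}=0,\\
D_V(\vr v)+\Div(\vr v\otimes v)+\nabla p(\vr)=\Div\bS(\nabla v)+\vr\big(g-\av{\vr g}-\kappa v\big).
\end{gathered}
\end{equation}
Similarly, subtracting It\^o's formula for $\frac12|V|^2$ from \eqref{EI} yields
\begin{equation}\label{FE}
\frac{\D}{\D t}\Big\langle\frac12\vr|v|^2+P(\vr)\Big\rangle+\av{\bS(\nabla v):\nabla v+\kappa\vr|v|^2}\le\av{\vr v\cdot g}.
\end{equation}
We study \eqref{F} as a deterministic problem with an arbitrary continuous path $V$. The change of variables $x\mapsto x+\int_0^tV$ turns $D_V$ into $\partial_t$ and $g$ into a translate of itself. For this reason no estimate below depends on the size of $V$.

\subsection{Small regular solutions}
We begin with the linear estimate of Matsumura and Nishida \cite{MN}.

\begin{Lemma}\label{L1}
Let $3\le s\le8$ and $\kappa\in[0,1]$, and let $\sup_t\|\tilde w\|_s$ be small. Let $U=(q,w)$, with $\av q=0$, be a regular solution of
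\[
D_Vq+\tilde w\cdot\nabla q+\Div w=F_1,\qquad D_Vw+c^2\nabla q-\Div\bS(\nabla w)+\kappa w=F_2 .
\]
There is a quadratic form $\mathcal N_s(U)$, equivalent to $\|U\|_s^2$, such that
\begin{equation}\label{lin}
\frac{\D}{\D t}\mathcal N_s+\frac1C\big(\|q\|_s^2+\|w\|_{s+1}^2\big)\le C\big(\|F_1\|_s^2+\|F_2\|_{s-1}^2+|\av w|^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
The operator $V\cdot\nabla$ is skew and commutes with derivatives. Since $s>d/2+1$, we have $|(\tilde w\cdot\nabla q,q)_s|\le C\|\tilde w\|_s\|q\|_s^2$. Hence
\[
\frac12\frac{\D}{\D t}\big(c^2\|q\|_s^2+\|w\|_s^2\big)+\mu\|\nabla w\|_s^2\le C\big(\|\tilde w\|_s\|q\|_s^2+\|F_1\|_s\|q\|_s+\|F_2\|_{s-1}\|w\|_{s+1}\big).
\]
Moreover,
\begin{multline*}
\frac{\D}{\D t}(w,\nabla q)_{s-1}+c^2\|\nabla q\|_{s-1}^2\\
=(\Div\bS(\nabla w)-\kappa w+F_2,\nabla q)_{s-1}+(\Div w,\Div w+\tilde w\cdot\nabla q-F_1)_{s-1}.
\end{multline*}
Take $\mathcal N_s=c^2\|q\|_s^2+\|w\|_s^2+\delta(w,\nabla q)_{s-1}$ with $\delta$ small, and use the inequalities of Young and Poincar\'e.
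\end{proof}

\begin{Lemma}\label{L2}
For small $\ep$, any $T\in\R$ and any continuous $V$, system \eqref{F} has a regular solution $(1+q,w)$ on $[-T,\infty)$ such that $U_T=(q,w)$ vanishes at time $-T$ and $\sup_t\|U_T\|_8\le C\ep$. Its derivatives of order $j\le4$ with respect to $V$ satisfy
\begin{equation}\label{der}
\|D^jU_T[h_1,\dots,h_j](t)\|_{8-j}\le C\ep\prod_{i=1}^j|h_i|_{n_i\gamma,t}
\end{equation}
for all positive integers $n_i$ with $\sum n_i\le4$. Finally, $U_T(t)$ is a Lipschitz function of $f\in W^{8,2}$ with values in $W^{7,2}$, uniformly in $t$, $T$ and $V$.
\end{Lemma}

\begin{proof}
With $r=1+q$, system \eqref{F} takes the form in Lemma \ref{L1} with $\tilde w=w$ and
\begin{gather*}
F_1=-q\Div w,\qquad \av w=-\av{qw},\\
F_2=g-\av{qg}-w\cdot\nabla w+\Big(c^2-\frac{p'(r)}r\Big)\nabla q+\Big(\frac1r-1\Big)\Div\bS(\nabla w).
\end{gather*}
As long as $\|U\|_8$ is small, the right-hand side of \eqref{lin} with $s=8$ is at most
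\[
C\ep^2+C\|U\|_8^2\big(\|q\|_8^2+\|w\|_9^2\big).
\]
The last term is absorbed by the left-hand side. A continuity argument shows that the classical local solution \cite{MN} is global and that $\|U\|_8\le C\ep$. It is smooth in $x$ and depends smoothly on any finite number of parameters.

We prove \eqref{der} by induction on $j$. The derivative $U^{(j)}=(q^{(j)},w^{(j)})$ vanishes at time $-T$ and solves the system of Lemma \ref{L1} with $\tilde w=w$. We take $s=8-j$. The quantities $F_1$, $F_2$ and $\av{w^{(j)}}$ contain three kinds of terms.
\begin{itemize}
\item Terms linear in $U^{(j)}$. Their coefficients are $O(\ep)$, because $\|U\|_{s+1}\le C\ep$. They are bounded by $C\ep(\|q^{(j)}\|_s+\|w^{(j)}\|_{s+1})$ and can be absorbed.
\item Terms $h_i\cdot\nabla U^{(j-1)}$.
\item Products of derivatives of $U$ of order less than $j$.
\end{itemize}
Derivatives of order less than $j$ are already controlled in $W^{s+1,2}$. Hence, at a time $t'\le t$, the terms of the last two kinds are bounded by $C\ep\, e^{4\gamma(t-t')}\prod|h_i|_{n_i\gamma,t}$. Integrating \eqref{lin}, whose decay rate exceeds $10\gamma$, gives \eqref{der}. The derivative with respect to $f$ is estimated in the same way.
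\end{proof}

In particular, on bounded time intervals $V\mapsto U_T$ is of class $C^3$ for the uniform norm.

\subsection{Stability in the class of weak solutions}
This is the only place where the bound $\vr\le\bar\vr$ is used. For a function $\Phi$ we write $\Phi(\vr|r)=\Phi(\vr)-\Phi(r)-\Phi'(r)(\vr-r)$.

\begin{Lemma}\label{L3}
Let $(\vr,v)$ be a weak solution of \eqref{F}, \eqref{FE} on $(t_0,\infty)$, with the regularity stated in Definition \ref{def}. Let $(r,w)$ be a solution of \eqref{F} with the same $V$ and with $\|(r-1,w)\|_8\le C\ep$. If $\ep$ is small, then
\[
\mathcal E=\Big\langle\frac12\vr|v-w|^2+P(\vr|r)\Big\rangle
\]
satisfies $\mathcal E(t)\le C\,\mathcal E(t_0+)\,e^{-10\gamma(t-t_0)}$.
\end{Lemma}

\begin{proof}
We work in the moving frame and set
\[
\xi=\vr-r,\qquad h=v-w,\qquad\Pi=(p(\vr)-p(r))\,\xi .
\]
We claim that
\begin{equation}\label{coer}
\xi^2\le CP(\vr|r),\qquad P(\vr|r)+|p(\vr|r)|\le C\Pi .
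\end{equation}
For $\vr$ near $1$ this is Taylor's formula. For the remaining values, $P(\vr|r)\ge1/C$ and $\Pi\ge(1+p(\vr))/C$, while $P(\vr)\le\bar\vr\,p(\vr)$.

Next, $\av{\vr h}=-\av{\xi w}$, so Poincar\'e's inequality gives
\begin{equation}\label{poin}
\|h\|_1\le C\big(\|\nabla h\|+\ep\|\xi\|\big).
\end{equation}

We use the relative energy inequality \cite{FJN}. It follows from \eqref{FE} by testing \eqref{F} with $w$, $\frac12|w|^2$ and $P'(r)$. After inserting the equations for $(r,w)$, it reads
\begin{multline*}
\mathcal E'+\av{\bS(\nabla h):\nabla h+\kappa\vr|h|^2}\\
\le-\Big\langle\vr\,h\otimes h:\nabla w+\frac\xi r\,h\cdot\Div\bS(\nabla w)+p(\vr|r)\Div w\Big\rangle-\av{\xi g}\cdot\av{\vr h}.
\end{multline*}
By \eqref{coer} and \eqref{poin},
\begin{equation}\label{re}
\mathcal E'+\mu\|\nabla h\|^2\le C\ep\big(\|\nabla h\|^2+\av\Pi\big).
\end{equation}

To produce dissipation of the density, let
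\[
\phi=\nabla\Delta^{-1}\xi,\qquad j=\vr v-rw=\vr h+\xi w,\qquad\mathcal I=\av{j\cdot\phi}.
\]
Then $\partial_t\phi=-\nabla\Delta^{-1}\Div j$. We test the difference of the two momentum equations with a spatial mollification of $\phi$. The mollification can be removed, since $\Div\phi=\xi$ is bounded and $p(\vr)$ is integrable. This gives
\begin{align*}
\mathcal I'={}&\av\Pi+\big\langle\big(\vr v\otimes v-rw\otimes w-\bS(\nabla h)\big):\nabla\phi\big\rangle-\|\nabla\Delta^{-1}\Div j\|^2\\
&+\big\langle\big(\xi(g-\av{rg})-\vr\av{\xi g}-\kappa j\big)\cdot\phi\big\rangle .
\end{align*}
Here
\[
\vr v\otimes v-rw\otimes w=\vr(h\otimes h+h\otimes w+w\otimes h)+\xi\,w\otimes w .
\]
Since $\|\nabla\phi\|=\|\xi\|\le\bar\vr$, the only cubic term is bounded by $C\|h\|_{L^4}^2\le C\|h\|_1^2$. Young's inequality, \eqref{coer} and \eqref{poin} therefore give
\[
\mathcal I'\ge\tfrac12\av\Pi-C\|\nabla h\|^2 .
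\]

Finally, $|\mathcal I|\le C\mathcal E$ and $\mathcal E\le C(\|\nabla h\|^2+\av\Pi)$. Choose $\delta$ small and then $\ep$ small. The function $\mathcal L=\mathcal E-\delta\mathcal I$ is comparable to $\mathcal E$, and by \eqref{re} it satisfies $\mathcal L'+\mathcal L/C\le0$ in the sense of distributions. This proves the claim for almost every $t$. It extends to every $t$ by weak lower semicontinuity.
\end{proof}

\subsection{The response to the mean flow}
By Lemma \ref{L3}, for $T'>T$ and $t\ge-T$,
\begin{equation}\label{trunc}
\|U_T(t)-U_{T'}(t)\|\le C\ep\,e^{-5\gamma(t+T)} .
\end{equation}
Thus $U_T$ converges, as $T\to\infty$, to an entire solution $U^V=(r^V-1,w^V)$ of \eqref{F} with $\|U^V\|_8\le C\ep$. The map $V\mapsto U^V$ is causal and commutes with time shifts.

Theorem \ref{T3} now follows from Lemma \ref{L3}, because $\mathcal E(0+)\le C(1+E_0)$.

We define the drag functional
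\[
\cF[V](t)=\av{r^V(t)\,g}.
\]
Since $\av g=0$, Lemmas \ref{L2} and \ref{L3} give $|\cF|\le C\ep^2$ and
\begin{equation}\label{lip}
\ep\|U^V-U^{\tilde V}\|+|\cF[V]-\cF[\tilde V]|\le C\ep^2
\begin{cases}|V-\tilde V|_{\gamma,t}&\text{for all }V,\tilde V,\\ e^{-\gamma L}&\text{if }V=\tilde V\text{ on }[t-L,t],\end{cases}
\end{equation}
at each time $t$. By \eqref{mean} and Theorem \ref{T3}, the mean velocity of any dissipative martingale solution satisfies
\begin{equation}\label{delay}
\D V=\big(\cF[V]-\kappa V+\sr_0\big)\D t+\sigma\,\D W,\qquad|\sr_0(t)|\le C\ep\sqrt{1+E_0}\,e^{-\gamma t},
\end{equation}
with an adapted remainder $\sr_0$. Conversely, if an adapted process $V$ solves \eqref{delay} with $\sr_0=0$, then $(r^V,V+w^V)$ is a regular solution of \eqref{E1}--\eqref{E3}.

We also need the leading term of $\cF$ when $f=\sum_k\hat f_ke^{ik\cdot x}$ is a trigonometric polynomial. Let $U^0=(q^0,w^0)$ be the bounded entire solution with zero mean of the system in Lemma \ref{L1} with $\tilde w=0$, $\kappa=0$, $F_1=0$ and $F_2=f$. Applying \eqref{lin} with $s=3$ to $U^V-\ep U^0$, we get $\|U^V-\ep U^0\|\le C\ep(\ep+\kappa)$. Eliminating $w^0$ gives
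\[
D_V^2q^0-\nu\Delta D_Vq^0-c^2\Delta q^0=-\Div f .
\]
Let $K_k$ be the exponentially decaying solution of
\[
K''+\nu|k|^2K'+c^2|k|^2K=0,\qquad K(0)=0,\quad K'(0)=1 .
\]
Then $|\cF-\ep^2\cF^0|\le C\ep^2(\ep+\kappa)$, where
\begin{equation}\label{F0}
\cF^0[V](t)=\av{q^0f}=\sum_k(-ik\cdot\hat f_k)\,\overline{\hat f_k}\int_0^\infty K_k(s)\exp\Big(-ik\cdot\int_{t-s}^tV\Big)\D s .
\end{equation}
Different wave vectors do not interact in \eqref{F0}. For constant $V$ the integral equals $|k|^{-2}\psi_k(k\cdot V)$, where
\begin{equation}\label{psi}
\psi_k(\omega)=\frac1{c^2-\omega^2/|k|^2+i\nu\omega},\qquad
\phi_k(\omega):=-\operatorname{Im}\psi_k(\omega)=\frac{\nu\omega}{(c^2-\omega^2/|k|^2)^2+\nu^2\omega^2}.
\end{equation}

\section{Reduction to the mean flow}\label{s4}

In Sections \ref{s4}--\ref{s6} we take $d=3$ and $\kappa=\ep^2$, and $\sigma$ is either $\ep\,\be_3\otimes\be_3$ or $0$. The force is $g=\ep f$, where $f$ is a trigonometric polynomial with
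\begin{equation}\label{sym}
f_3=0,\qquad f(Jx)=Jf(x),\qquad J=\operatorname{diag}(1,-1,1).
\end{equation}
We also write $J$ for the reflection $(a_1,a_2)\mapsto(a_1,-a_2)$ of the plane. A planar vector field is called \emph{symmetric} if it commutes with $J$. Let $\cD=\{a\in\R^2:|a|\le c/2\}$.

We introduce the slow time $\tau=\ep^2t$ and write $V(t)=(a(\tau),Z(\tau))\in\R^2\times\R$. Since $f_3=0$, equation \eqref{mean} shows that, in the presence of noise,
\begin{equation}\label{OU}
\D Z=-Z\,\D\tau+\D\widetilde W,
\end{equation}
where $\widetilde W$ is a standard Wiener process. Without noise, $Z=Z(0)e^{-\tau}$.

Let $\mathcal P=C(-\infty,0]$ be the space of histories, and let $Z_\tau=Z(\tau+\cdot)\in\mathcal P$. For $z\in\mathcal P$ put $z^\ep(t)=z(\ep^2t)$ and
\[
G^0(a,z)=\cF^0[(a,z^\ep)](0)-a ,
\]
where $a$ is regarded as a constant path. The next result removes the memory in the variable $a$.

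\begin{Proposition}\label{P1}
For small $\ep$ there is a map $G:\R^2\times\mathcal P\to\R^2$, symmetric and globally Lipschitz in $a$, with the following properties. The constants $C$ may depend on $f$.
\begin{enumerate}[\rm(i)]
\item $\|G(\cdot,z)-G^0(\cdot,z)\|_{C^2(\cD)}\le C\ep^{1/3}$. Moreover, $G(\cdot,z)\in C^2(\cD)$ depends continuously on $f$, uniformly in $z$.
\item $|G(a,z)-G(a,\tilde z)|\le C|z^\ep-\tilde z^\ep|_{\gamma,0}$. If $z=\tilde z$ on $[-L,0]$, then
\[
\|G(\cdot,z)-G(\cdot,\tilde z)\|_{C^2(\cD)}\le Ce^{-\gamma L/(3\ep^2)}.
\]
\item Every dissipative martingale solution satisfies
\begin{equation}\label{ode}
\frac{\D a}{\D\tau}=G(a,Z_\tau)+\sr(\tau),\qquad|\sr(\tau)|\le C\ep^{-1}\sqrt{1+E_0}\,e^{-\gamma\tau/\ep^2}.
\end{equation}
\item If $Z$ solves \eqref{OU} on $\R$, and $a$ solves \eqref{ode} on $\R$ with $\sr=0$, then $V=(a,Z)$ solves \eqref{delay} with $\sr_0=0$.
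\end{enumerate}
\end{Proposition}

\begin{proof}
We use the original time $t$. Given $(a,z)$, we look for a path $b:(-\infty,0]\to\R^2$ with $|b|_{\gamma,0}<\infty$ such that
\begin{equation}\label{fix}
b(t)=a-\int_t^0\big(\cF[(b,z^\ep)]-\ep^2b\big)\,\D t' .
\end{equation}
By \eqref{lip}, the right-hand side is Lipschitz in $b$ for the norm $|\cdot|_{\gamma,0}$, with constant $C\ep^2\le\frac12$. So there is a unique solution, and we set
\[
G(a,z)=\ep^{-2}\cF[(b,z^\ep)](0)-a .
\]
The fixed point is Lipschitz in $a$, hence so is $G$. Symmetry follows from \eqref{sym} and uniqueness.

\emph{Regularity in $a$.} Replace $\cF$ by $\cF_T=\av{q_Tg}$, where $U_T=(q_T,w_T)$ and $\cF_T=0$ before time $-T$. By the implicit function theorem, the corresponding fixed point $b_T$ is of class $C^3$ in $a$. Differentiating \eqref{fix} and using \eqref{der}, we get for $j\le3$
\[
|\partial_a^jb_T|_{j\gamma,0}\le1+C\ep^2|\partial_a^jb_T|_{j\gamma,0}+C\ep^2\sum\prod_i|\partial_a^{n_i}b_T|_{n_i\gamma,0}.
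\]
The sum runs over the partitions $j=\sum n_i$ with at least two parts. By induction these norms are bounded, and then \eqref{der} gives $|\partial_a^jG_T|\le C$ for $1\le j\le3$. By \eqref{trunc}, $|\cF_T-\cF|_{\gamma,0}\le C\ep^2e^{-\gamma T}$, so $G_T\to G$ uniformly. Consequently $G(\cdot,z)$ is bounded in $C^{2,1}(\cD)$, uniformly in $z$ and $\ep$. The same is true of $G^0$, by \eqref{F0}.

\emph{Proof of {\rm(i)} and {\rm(ii)}.} In view of the inequality $\|\cdot\|_{C^2}\le C\|\cdot\|_{C^0}^{1/3}\|\cdot\|_{C^{2,1}}^{2/3}$, it is enough to work in the uniform norm. For $a\in\cD$, \eqref{fix} gives $|b-a|_{\gamma,0}\le C\ep^2$. Hence $|G-G^0|\le C\ep$, by \eqref{lip} and \eqref{F0}. Continuity in $f$ follows from Lemma \ref{L2}.

For a fixed path $b$, \eqref{lip} bounds $|\cF[(b,z^\ep)]-\cF[(b,\tilde z^\ep)]|_{\gamma,0}$ by $C\ep^2|z^\ep-\tilde z^\ep|_{\gamma,0}$. If $z=\tilde z$ on $[-L,0]$, it also gives the bound $C\ep^2e^{-\gamma L/\ep^2}$. The two fixed points differ by at most a constant times the same quantities, and (ii) follows.

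\emph{Proof of {\rm(iii)}.} Let $\hat a(t)=a(\ep^2t)$, extended by a constant to $t<0$. By \eqref{delay}, on the whole line
\[
\hat a'=\cF[V]-\ep^2\hat a+\sr_0,\qquad|\sr_0(t)|\le\ep Ae^{-\gamma t},\qquad A=C\sqrt{1+E_0}.
\]
Indeed, for $t<0$ it suffices to note that $|\cF[V]-\ep^2\hat a|\le C\ep^2(1+|V(0)|)$. Fix $t\ge0$, and let $b$ solve \eqref{fix} with the data $(\hat a(t),Z_{\ep^2t})$. Then
\[
|\hat a(t+\cdot)-b|_{\gamma,0}\le\tfrac12|\hat a(t+\cdot)-b|_{\gamma,0}+\gamma^{-1}\ep Ae^{-\gamma t}.
\]
Together with \eqref{lip}, this gives \eqref{ode}.

\emph{Proof of {\rm(iv)}.} A time shift of a solution of \eqref{fix} is again a solution, with shifted data. So $b$ solves the differential equation defined by $G$ on the entire past. By uniqueness for that equation, the past of $a$ at any time is the corresponding path $b$. This is the claim.
\end{proof}

\section{Construction of the driving force}\label{s5}

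The force will consist of three groups of Fourier modes with disjoint sets of wave vectors. By \eqref{F0}, their contributions to $G^0$ add up.

Consider first planar wave vectors $k\in\Z^2\times\{0\}$, with coefficients
\begin{equation}\label{modes}
\hat f_k=i\alpha k+\alpha^{-1}\overline{h_k},\qquad\alpha>0,\quad h_k\in\mathbb C^2,\quad k\cdot h_k=0,\quad h_{-k}=\overline{h_k}.
\end{equation}
Their contribution does not depend on $z$. By \eqref{F0} and \eqref{psi}, it equals
\begin{equation}\label{contrib}
\sum_k\Big(-\alpha^2\phi_k(k\cdot a)\,k+\operatorname{Re}\big(\psi_k(k\cdot a)h_k\big)\Big).
\end{equation}
The first term is a drag. The second is divergence free in $a$ and, as we now show, otherwise arbitrary.

\subsection{Divergence free fields}

\begin{Lemma}\label{L4}
Let $X$ be a smooth, symmetric, divergence free field on $\cD$, and let $\mathcal K_0\subset\Z^2$ be finite. Then $X$ is a limit in $C^2(\cD)$ of finite sums
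\[
\sum_{k\notin\mathcal K_0\cup\{0\}}\operatorname{Re}\big(\psi_k(k\cdot a)h_k\big),
\]
with $h_k$ as in \eqref{modes} and $h_{Jk}=Jh_k$.
\end{Lemma}

\begin{proof}
We may enlarge $\mathcal K_0$ so that it is invariant under $J$ and under $k\mapsto-k$. The condition $h_{Jk}=Jh_k$ can then be arranged at the end by averaging over $J$, so we ignore symmetry.

Approximate the stream function of $X$ by polynomials. The powers $(k_0\cdot a)^j$ with $k_0\in\Z^2$ span all polynomials. It therefore suffices to treat $X=(k_0\cdot a)^jk_0^\perp$.

Put $y=k_0\cdot a/|k_0|\in I=[-c/2,c/2]$. For $k=lk_0$ we have
\[
\psi_k(k\cdot a)=(c^2-y^2+i\zeta_ly)^{-1},\qquad\zeta_l=\nu|k_0|\,l .
\]
We claim that, for any $l_0$, the complex span of these functions with $l\ge l_0$ is dense in $C^2(I)$. Let a continuous linear functional $\mathcal T$ annihilate all of them, and set
\[
\Theta(\zeta)=\mathcal T\big[(c^2-y^2+i\zeta y)^{-1}\big].
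\]
This function is holomorphic in the union of the right half-plane and a disc around $0$. For $\operatorname{Re}\zeta\ge1$,
\[
|c^2-y^2+i\zeta y|\ge\max\big\{|y|,\tfrac34c^2-|\zeta||y|\big\}\ge\frac1{C|\zeta|}.
\]
So $\zeta^{-n}\Theta$ is bounded there for some $n$. Its zeros $\zeta_l$ violate the Blaschke condition, because $\sum1/\zeta_l=\infty$. Hence $\Theta\equiv0$.

The Taylor coefficients of $\Theta$ at $0$ show that $\mathcal T$ annihilates
\[
\frac1{c^2-y^2}\Big(\frac y{c^2-y^2}\Big)^n,\qquad n\ge0 .
\]
The map $y\mapsto y/(c^2-y^2)$ is a diffeomorphism on $I$, so these functions span a dense subspace and $\mathcal T=0$. This proves the claim.

We can now approximate $(k_0\cdot a)^j$ by a sum $\sum_l\beta_l\psi_{lk_0}(lk_0\cdot a)$, and take $h_{lk_0}=\frac12\beta_lk_0^\perp$ and $h_{-lk_0}=\overline{h_{lk_0}}$.
\end{proof}

\subsection{An attracting circle of equilibria}\label{skel}
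Friction contracts area in the plane, so an invariant circle has to enclose a region where the drag expands it. To create such a region, take the four wave vectors $k=(\pm N,\pm N,0)$, with $\alpha=\alpha_0$ and $h_k=0$ in \eqref{modes}. Let $X^{\rm dr}(a)$ be their contribution \eqref{contrib} plus the friction $-a$. Writing $\phi=\phi_k$, we have
\[
\mathsf d(a):=\Div X^{\rm dr}(a)=-2-4\alpha_0^2N^2\big[\phi'(N(a_1+a_2))+\phi'(N(a_1-a_2))\big].
\]

As $N\to\infty$, $\phi$ converges with all derivatives, locally uniformly, to $\nu\omega/(c^4+\nu^2\omega^2)$. The derivative of this limit has a negative non-degenerate minimum at $\omega=\sqrt3c^2/\nu$. Fix $N$ so large that $\phi'$ has a negative non-degenerate local minimum at a point $\omega_N$ with $\omega_N/N<c/4$. Put $a_*=(\omega_N/N,0)$, and let $(R,\varphi)$ be polar coordinates centered at $a_*$. Then
\[
\mathsf d=\mathsf d(a_*)-m_0R^2+O(R^3),\qquad m_0>0 .
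\]

Choose $\alpha_0$ so that $\mathsf d(a_*)=\delta^2$ with $\delta>0$ small. As $\delta\to0$, $\alpha_0$ and $m_0$ have positive limits. The integral of $\mathsf d$ over the disc of radius $R$ equals $\pi R^2\big(\delta^2-\frac12m_0R^2+O(R^3)\big)$. It vanishes at some radius $R_0=\delta\sqrt{2/m_0}\,(1+O(\delta))$, and on the circle $\Gamma=\{R=R_0\}$ we have $\mathsf d=-\delta^2+O(\delta^3)$. We fix $\delta$ such that $\mathsf d<0$ on $\Gamma$ and $\Gamma$ lies in the interior of $\cD$.

Define the symmetric radial field
\[
X=X_R\,\be_R,\qquad X_R(R,\varphi)=\frac1R\int_{R_0}^R\mathsf d(R',\varphi)\,R'\,\D R' .
\]
Then $\Div X=\mathsf d$. On $\Gamma$ we have $X=0$ and $\partial_RX_R=\mathsf d<0$. Fix an annulus $\cA=\{|R-R_0|\le\ell\}\subset\cD$, with $\ell<R_0$, and a constant $c_0\in(0,1]$, such that
\begin{equation}\label{rad}
\partial_RX_R\le-2c_0\quad\text{on }\cA .
\end{equation}

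The field $X-X^{\rm dr}$ is divergence free on $\cA$. By the choice of $R_0$, it has zero flux through $\Gamma$. It therefore has a stream function on $\cA$. Extending the stream function and symmetrizing, we extend $X-X^{\rm dr}$ to a smooth, symmetric, divergence free field on $\cD$.

\emph{From now on, the constants $C,c_1,c_2,\dots$ depend only on the objects fixed so far.}

\subsection{Coupling to the noise}
Let $\theta\in(0,1)$ and $\alpha>0$, and consider the field
\begin{equation}\label{f3}
\Big(-\frac{4\theta}\alpha\cos x_2\sin x_3,\ \ \alpha\sin x_2\cos x_3,\ \ 0\Big),
\end{equation}
which satisfies \eqref{sym}. Its wave vectors are $k=(0,\pm1,\pm1)$, and for each of them
\[
-ik\cdot\hat f_k=-\alpha/4,\qquad\overline{\hat f_{k,1}}=-i\theta k_3/\alpha,\qquad|\hat f_{k,2}|=\alpha/4 .
\]
Let $K=K_k$ for these $k$. By \eqref{F0}, the contribution of \eqref{f3} to $G^0$ is $\theta\,\fb[a_2,z]\,\be_1+O(\alpha^2)$ in $C^2(\cD)$, uniformly in $z$, where
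\begin{equation}\label{b}
\fb[y,z]=\int_0^\infty K(s)\cos(ys)\sin\Big(\int_{-s}^0z^\ep\Big)\D s .
\end{equation}
The functional $\fb$ is odd in $z$. It is bounded together with its derivatives in $y$, uniformly in $z$ and $\ep$. On a constant history $z\equiv\zeta$ it takes the value
\begin{equation}\label{b0}
\fb_0(y,\zeta)=\tfrac14\big[\phi_k(\zeta+y)+\phi_k(\zeta-y)\big],
\end{equation}
which is positive for $\zeta>|y|$.

We add two tuning parameters $\beta=(\beta_+,\beta_-)$ through the symmetric, divergence free field
\[
X^\beta=\frac{\beta_++\beta_-}2\,R_0\,\be_1+\frac{\beta_+-\beta_-}4\,(R\cos\varphi,-R\sin\varphi).
\]

\begin{Proposition}\label{P2}
For each $\theta\in(0,1)$ there are trigonometric polynomials $f^\beta$, affine in $\beta$ and satisfying \eqref{sym}, such that the following holds for all $|\beta_\pm|\le\theta$ and all small $\ep$. For every $z\in\mathcal P$,
\begin{equation}\label{G}
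\big\|G(\cdot,z)-X-X^\beta-\theta\,\fb[a_2,z]\,\be_1\big\|_{C^2(\cA)}\le\theta^2 .
\end{equation}
If $z=\tilde z$ on $[-L,0]$, then
\begin{equation}\label{mem}
\|G(\cdot,z)-G(\cdot,\tilde z)\|_{C^2(\cA)}\le\omega(L):=C\theta\,\mathbf 1_{L<\theta}+\theta^2e^{-L}.
\end{equation}
\end{Proposition}

\begin{proof}
Apply Lemma \ref{L4} to $X-X^{\rm dr}$ and to the two fields spanning the family $X^\beta$, avoiding the wave vectors $(\pm N,\pm N)$. This gives a fixed finite set of wave vectors, and coefficients $h_k$ affine in $\beta$.

Let $f^\beta$ be the sum of the corresponding modes \eqref{modes}, the four modes of Section \ref{skel}, and the field \eqref{f3}. The unwanted terms in \eqref{contrib} and in the contribution of \eqref{f3} are $O(\alpha^2)$. If the approximation is accurate enough and $\alpha$ is small, then \eqref{G} holds with $G^0$ in place of $G$ and $\theta^2/2$ in place of $\theta^2$.

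Proposition \ref{P1}(i) now gives \eqref{G} for small $\ep$. Estimate \eqref{mem} follows from \eqref{G} when $L<\theta$, and from Proposition \ref{P1}(ii) when $L\ge\theta$.
\end{proof}

\section{Divergence of time averages}\label{s6}

We prove Theorem \ref{T1}. The parameters are chosen in this order: $\theta$ small; then $\ep$ small, depending on $\theta,M,m,\eta$; then $\beta$. The force is $g=\ep f^\beta$, so $\|g\|_{C^m}<\eta$ for small $\ep$. The symbol $C_\ep$ denotes deterministic constants that may depend on all these parameters.

\subsection{Dynamics near the circle}\label{near}
On the upper half of $\cA$ we use the coordinate
\[
Y=\log\cot(\varphi/2),\qquad\varphi\in(0,\pi).
\]
The half-axes $\varphi_+=0$ and $\varphi_-=\pi$ correspond to $Y=\pm\infty$, and $|\varphi-\varphi_\pm|\le2e^{\mp Y}$. We set
\[
\mathcal O=\big\{(a,Z):\ |R-R_0|<\theta,\ \ a_2>0,\ \ |Y|<1,\ \ |Z|<c/2\big\}.
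\]
Consider a solution satisfying \eqref{data}. By \eqref{ode}, for small $\ep$,
\begin{equation}\label{rem}
\int_0^\infty e^\tau|\sr(\tau)|\,\D\tau\le\theta^2,\qquad|\sr(\tau)|\le C_\ep e^{-2\tau}.
\end{equation}

Let $G_R=G\cdot\be_R$. By \eqref{rad} and \eqref{G}, $\partial_RG_R\le-c_0$ on $\cA$ and $|G_R|\le C\theta$ on $\Gamma$. Therefore
\begin{equation}\label{R}
|R(\tau)-R_0|\le C\theta,\qquad|G(a(\tau),Z_\tau)|\le C\theta\qquad\text{for all }\tau\ge0 .
\end{equation}
In particular, $a$ is bounded. By Lemma \ref{L3}, so is $E-\frac12|V|^2$. The moment bounds in Theorem \ref{T1} now follow from \eqref{OU}.

Define
\[
\cH(a,z)=-\frac{G(a,z)\cdot\be_\varphi}{R\sin\varphi}.
\]
By symmetry, the numerator vanishes at $\varphi_\pm$. Hence the linear map $G\mapsto\cH$ is bounded from symmetric fields in $C^2(\cA)$ to $C^1(\cA)$. It sends $X$ to $0$, $\be_1$ to $1/R$, and $(R\cos\varphi,-R\sin\varphi)$ to $2\cos\varphi$. So \eqref{G} gives $\|\cH(\cdot,z)\|_{C^1(\cA)}\le C\theta$ and, for $|R-R_0|\le C\theta$,
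\begin{equation}\label{H}
\cH(a,z)=\frac\theta{R_0}\,\fb[a_2,z]+\frac{\beta_++\beta_-}2+\frac{\beta_+-\beta_-}2\cos\varphi+O(\theta^2).
\end{equation}

As long as $a_2>0$, we have $Y'=\cH(a,Z_\tau)+\sr_1$ with $|\sr_1|\le C|\sr|\cosh Y$. By \eqref{rem} and a continuity argument, $|Y(\tau)|\le2+\tau$ for all $\tau$. Thus $a_2$ stays positive, and
\begin{equation}\label{Y}
\int_0^\infty|\sr_1|\,\D\tau\le C\theta^2,\qquad|\sr_1|\le C_\ep e^{-\tau},\qquad|Y(\tau)-Y(\tau')|\le C\theta\big(1+|\tau-\tau'|\big).
\end{equation}

\subsection{The two symmetric states}
The axis $a_2=0$ is invariant for $G$. Given $z\in\mathcal P$, consider on the half-axis $\varphi=\varphi_\pm$ the scalar equation $R'=G_R(a,z_\tau)$ for $\tau\le0$. It is uniformly contracting and points into $\cA$. It therefore has exactly one solution that stays in $\cA$ for all $\tau\le0$. Let $a_\pm(z)$ be its position at $\tau=0$. This point lies within $C\theta$ of $a_*\pm R_0\be_1$, and $\tau\mapsto a_\pm(Z_\tau)$ solves \eqref{ode} with $\sr=0$.

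We put $\Lambda_\pm(z)=\cH(a_\pm(z),z)$. By \eqref{H},
\begin{equation}\label{Lam}
\Lambda_\pm(z)=\beta_\pm+\frac\theta{R_0}\,\fb[0,z]+O(\theta^2).
\end{equation}

Let $c_1=c_0/2$, and suppose that $z=\tilde z$ on $[-L,0]$. Contraction and \eqref{mem} give
\[
|a_\pm(z)-a_\pm(\tilde z)|\le C\theta e^{-c_0L}+\int_0^Le^{-c_0(L-l)}\omega(l)\,\D l\le C\theta e^{-c_1L}.
\]
Since $\cH$ has Lipschitz constant $C\theta$, it follows that
\begin{equation}\label{Lmem}
|\Lambda_\pm(z)-\Lambda_\pm(\tilde z)|\le C\theta^2e^{-c_1L}+C\omega(L).
\end{equation}

We now compare our solution with these states. The difference $\xi$ between the radii of $a(\tau)$ and $a_\pm(Z_\tau)$ satisfies
\[
|\xi|'\le-c_0|\xi|+Ce^{\mp Y}+|\sr| .
\]
We integrate this inequality and use the last bound in \eqref{Y}, with $C\theta\le c_1$. For either sign,
\begin{equation}\label{cmp}
\begin{aligned}
|a(\tau)-a_\pm(Z_\tau)|&\le Ce^{\mp Y(\tau)}+C_\ep e^{-c_1\tau},\\
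|Y'(\tau)-\Lambda_\pm(Z_\tau)|&\le C\theta e^{\mp Y(\tau)}+C_\ep e^{-c_1\tau}.
\end{aligned}
\end{equation}

\subsection{Tuning the force}
A \emph{cycle} $\zeta$ is a solution of \eqref{OU} started at $0$ and stopped at its first zero $\sT$ after time $1$. Its law is invariant under $\zeta\mapsto-\zeta$, and $\E e^{c_2\sT}<\infty$ for some $c_2>0$.

Let $z\in\mathcal P$ with $z(0)=0$. We write $(z,\zeta)$ for the path $z$ continued by $\zeta$, and $z*\zeta=(z,\zeta)_\sT$ for its history at the end of the cycle. Let $\mathsf P$ be the law of an infinite concatenation of independent cycles. It is invariant under $z\mapsto z*\zeta$ and under $z\mapsto-z$. Define
\[
I_\pm(z)=\E\int_0^\sT\Lambda_\pm\big((z,\zeta)_\tau\big)\,\D\tau .
\]
Since $\fb$ is odd in $z$, \eqref{Lam} gives
\[
\Big|\int I_\pm\,\D\mathsf P-\beta_\pm\,\E\sT\Big|\le C_1\theta^2\,\E\sT,
\]
where $C_1$ does not depend on $\theta$, $\ep$ or $\beta$.

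Take $\theta\le1/(2C_1)$. By Proposition \ref{P1}(i), the two integrals $\int I_\pm\,\D\mathsf P$ are continuous functions of $\beta$ on the square $|\beta_\pm|\le2C_1\theta^2$. Each has the sign of its own parameter on the two sides where that parameter is extremal. By the Poincar\'e--Miranda theorem, there is a point $\beta$ of the square at which
\begin{equation}\label{tune}
\int I_+\,\D\mathsf P=\int I_-\,\D\mathsf P=0 .
\end{equation}
We fix this $\beta$. The force is now completely determined.

Integrating \eqref{Lmem} over $(L,\infty)$, we find $|I_\pm(z)-I_\pm(\tilde z)|\le C\theta^2e^{-c_1L}$ whenever $z=\tilde z$ on $[-L,0]$. Every cycle lasts at least one unit of time. Comparing $z$ with an independent history of law $\mathsf P$ and using \eqref{tune}, we get
\[
|\E\,I_\pm(z*\zeta_1*\dots*\zeta_j)|\le C\theta^2e^{-c_1j}
\]
for independent cycles $\zeta_i$. Following Gordin \cite{Gor}, we let $\chi_\pm(z)$ be the sum of these expectations over $j\ge0$. Then
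\begin{equation}\label{chi}
|\chi_\pm|\le C\theta^2,\qquad\chi_\pm(z)-\E\chi_\pm(z*\zeta)=I_\pm(z).
\end{equation}

\subsection{An embedded random walk}
Assume now that $\sigma=\ep\,\be_3\otimes\be_3$. Let $\tau_0$ be the first zero of $Z$, and let $\tau_{n+1}$ be its first zero after $\tau_n+1$. The piece of $Z$ between $\tau_n$ and $\tau_{n+1}$ is a cycle, of duration $\sT_n$, independent of the $\sigma$-field at time $\tau_n$. We write $\E_n$ for the conditional expectation given that $\sigma$-field. With $Y_n=Y(\tau_n)$, put
\[
\widetilde Y_n=Y_n+\frac{\chi_+(Z_{\tau_n})}{1+e^{-Y_n}}+\frac{\chi_-(Z_{\tau_n})}{1+e^{Y_n}},\qquad\Delta_n=\widetilde Y_{n+1}-\widetilde Y_n .
\]

\begin{Lemma}\label{L5}
Let $\mathsf w(y)=\min\{1,e^{-|y|}/\theta\}$. If $\theta$ is small and then $\ep$ is small, we have
\[
|\Delta_n|\le C\theta\,\sT_n,\qquad\operatorname{Var}_n\Delta_n\ge c_3\theta^2,\qquad|\E_n\Delta_n|\le C_2\theta^2\,\mathsf w(\widetilde Y_n)+C_\ep e^{-c_1n}.
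\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{Y} and \eqref{chi}.

Let $y_n=a_2(\tau_n)$ and
\[
\Xi_n=\int_{\tau_n}^{\tau_{n+1}}\fb_0(y_n,Z(\tau))\,\D\tau .
\]
Since $\fb_0$ is odd in its second argument, $\E_n\Xi_n=0$.

For fixed $y$, the second moment of $\int_0^\sT\fb_0(y,\zeta)\,\D\tau$ is positive. Indeed, with positive probability a cycle stays in $[|y|+1,|y|+2]$ as long as we wish and spends at most three units of time elsewhere. On such a cycle the integral is positive, by \eqref{b0}. The second moment is also continuous in $y$. Hence $\E_n\Xi_n^2\ge1/C$.

By \eqref{b}, for $\tau\in(\tau_n,\tau_{n+1})$ the difference $|\fb[y,Z_\tau]-\fb_0(y,Z(\tau))|$ is at most
\[
2\int_{(\tau-\tau_n)/\ep^2}^\infty|K(s)|\,\D s+\int_0^{(\tau-\tau_n)/\ep^2}|K(s)|\min\Big\{2,\ s\sup_{[\tau-\ep^2s,\tau]}|Z-Z(\tau)|\Big\}\D s .
\]
This expression is bounded, depends only on the current cycle, and tends to zero as $\ep\to0$. By dominated convergence, its integral over the cycle has $L^2$ norm at most $\theta$ when $\ep$ is small.

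Furthermore, $|a_2(\tau)-y_n|\le C\theta\sT_n$ during the cycle, by \eqref{rem} and \eqref{R}, and $|\beta|\le C\theta^2$. Therefore \eqref{H}, \eqref{Y} and \eqref{chi} give
\[
\E_n\Big(\Delta_n-\frac\theta{R_0}\Xi_n\Big)^2\le C\theta^4 .
\]
For small $\theta$ this proves the bound on the variance. It also shows that $|\E_n\Delta_n|\le C\theta^2$.

For the sharper bound on the mean, choose the sign with $\pm Y_n\ge0$. For every $j$,
\[
\widetilde Y_j=Y_j+\chi_\pm(Z_{\tau_j})+O(\theta^2e^{\mp Y_j}).
\]
During the cycle, $e^{\mp Y}\le e^{-|Y_n|}e^{C\theta\sT_n}$, and $\E[\sT e^{C\theta\sT}]\le C$ for small $\theta$. Since $\tau_n\ge n$, \eqref{cmp} yields
\[
\big|\E_n[Y_{n+1}-Y_n]-I_\pm(Z_{\tau_n})\big|\le C\theta e^{-|Y_n|}+C_\ep e^{-c_1n}.
\]
By \eqref{chi}, the conditional mean of the increment of $\chi_\pm$ cancels $I_\pm(Z_{\tau_n})$. So $|\E_n\Delta_n|\le C\theta e^{-|Y_n|}+C_\ep e^{-c_1n}$. The two bounds on the mean together give the last claim.
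\end{proof}

\begin{Lemma}\label{L6}
Let $\theta$ be small. Almost surely, for every integer $A\ge2$ and either sign, there is a sequence of integers $n\to\infty$ along which
\[
\inf_{\tau_n\le\tau\le\tau_{An}}\pm Y(\tau)\to\infty .
\]
\end{Lemma}

\begin{proof}
The estimates of Lemma \ref{L5} are invariant under a change of sign, so we treat $+Y$. Let $k_*=4C_2/c_3$, and define a scale function $S$ by
\[
S''=k_*\mathsf w\,S',\qquad S(0)=0,\quad S'(0)=1 .
\]
Since $\mathsf w$ is integrable, $S'$ lies between two positive constants. The function $\log S''$ has Lipschitz constant $k_*+1$. Hence
\[
S(y+x)-S(y)\ge S'(y)\Big(x+\frac{k_*}2\,\mathsf w(y)\,x^2e^{-(k_*+1)|x|}\Big).
\]
By Lemma \ref{L5}, for small $\theta$,
\[
\E_n\big[\Delta_n^2e^{-(k_*+1)|\Delta_n|}\big]\ge c_3\theta^2-C(k_*+1)\theta^3\ge\tfrac12c_3\theta^2 .
\]
The choice of $k_*$ now gives $\E_nS(\widetilde Y_{n+1})\ge S(\widetilde Y_n)-C_\ep e^{-c_1n}$. Summing, we obtain
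\begin{equation}\label{sub}
S(\widetilde Y_n)\ge S(\widetilde Y_0)-C_\ep+\mathsf M_n,\qquad\mathsf M_n=\sum_{j<n}\big(S(\widetilde Y_{j+1})-\E_jS(\widetilde Y_{j+1})\big).
\end{equation}

The increments of the martingale $\mathsf M$ have conditional variances at least $(\inf S')^2c_3\theta^2$, and bounded conditional fourth moments. We use the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}. It states that $(\mathsf M_n)$ has the law of $(\mathsf B(\varsigma_n))$, where $\mathsf B$ is a Wiener process and the times $\varsigma_n$ increase. The conditional mean of $\varsigma_{n+1}-\varsigma_n$ is the conditional variance of the corresponding increment. Its conditional second moment is bounded by a constant times the conditional fourth moment of that increment. By the strong law for martingales, there are constants $0<\underline c<\bar c$ such that $\underline c\,n\le\varsigma_n\le\bar c\,n$ for all large $n$, almost surely.

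For fixed $A'>1$, the event $\{\mathsf B\ge\sqrt t\text{ on }[t,A't]\}$ has a positive probability that does not depend on $t$. By the zero--one law, it occurs almost surely for arbitrarily large $t$. Take $A'=2A\bar c/\underline c$ and $n=\lceil t/\underline c\rceil$. We find a sequence $n\to\infty$ along which
\[
\min_{n\le j\le An}\mathsf M_j\ge\sqrt{\underline c\,n/2}.
\]
By \eqref{sub}, along this sequence $\min_{n\le j\le An}Y_j$ is at least a positive constant times $\sqrt n$. Finally, $\max_{j\le An}\sT_j=O(\log n)$ almost surely, so \eqref{Y} extends the bound to the intermediate times.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(i)}
Enlarge the probability space, and let $Z^*$ be a stationary solution of \eqref{OU} on $\R$, driven by $\widetilde W$ for $\tau\ge0$. Then $Z-Z^*=O(e^{-\tau})$. Put
\[
V^\pm(t)=\big(a_\pm(Z^*_\tau),Z^*(\tau)\big).
\]
By Proposition \ref{P1}(iv), $(r^{V^\pm},V^\pm+w^{V^\pm})$ solves \eqref{E1}--\eqref{E3}. It is stationary and ergodic, because it is a shift equivariant function of $Z^*$. Let $\mathfrak m_\pm$ be the law of its density and momentum at a fixed time. Under $\mathfrak m_\pm$, the quantity $\av{\vr u_1}$ lies within $C\theta$ of $a_{*,1}\pm R_0$. So $\mathfrak m_+\ne\mathfrak m_-$ for small $\theta$.

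Proposition \ref{P1}(ii) and contraction on the axis give $a_\pm(Z_\tau)-a_\pm(Z^*_\tau)\to0$. Fix $A$ and a sign. Along the sequence from Lemma \ref{L6}, \eqref{cmp} shows that $V-V^\pm\to0$ uniformly for $\tau\in[\tau_n,\tau_{An}]$.

Moreover, $V-V^\pm$ is bounded on $[0,\infty)$, and $|V-V^\pm|_{\gamma,0}<\infty$. By \eqref{lip} and Theorem \ref{T3}, the distance between the variables $(\vr,\vr v,V)$ of our solution and those of the stationary one tends to zero uniformly for $\tau\in[\tau_n+\sqrt n,\tau_{An}]$.

The law of large numbers gives $(\tau_n+\sqrt n)/\tau_{An}\to1/A$. We apply Birkhoff's theorem to the stationary solution. For every bounded Lipschitz observable $\Phi$,
\[
\limsup\big|\mathfrak e_T(\Phi)-\mathfrak m_\pm(\Phi)\big|\le\frac{2\sup|\Phi|}A\qquad\text{along }T=\tau_{An}/\ep^2 .
\]
Use a countable convergence determining family of observables and let $A\to\infty$. A diagonal argument shows that both $\mathfrak m_+$ and $\mathfrak m_-$ are accumulation points of $\mathfrak e_T$, almost surely.

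Since $\av{\vr u_1}=a_1$ is bounded, the upper and lower limits of its time averages differ by at least $2R_0-C\theta>0$. \qed

\subsection{Proof of Theorem \ref{T1}(ii)}
Section \ref{near} did not use the law of $Z$, so \eqref{R} holds and $\varphi\in(0,\pi)$ for all times. Since now $Z=Z(0)e^{-\tau}$, Proposition \ref{P1}(ii) gives
\[
a'=G(a,0)+O(e^{-\tau}).
\]
By \eqref{G}, the field $G(\cdot,0)$ is $O(\theta)$-close to $X$ in $C^1(\cA)$. The circle $\Gamma$ consists of equilibria of $X$ and is normally attracting. By the persistence theorem for normally hyperbolic invariant manifolds \cite{Fen}, $G(\cdot,0)$ has an invariant $C^1$ graph $R=\mathsf R(\varphi)$ close to $\Gamma$, with small slope.

By \eqref{rad}, $R-\mathsf R(\varphi)$ decays exponentially along our solution. Hence $\varphi'=h(\varphi)+O(e^{-c_4\tau})$ for a continuous function $h$.

Suppose that $\liminf\varphi<\limsup\varphi$. Every point between these two values is crossed in both directions at arbitrarily large times, so $h$ vanishes there. But then the integrable remainder allows only finitely many crossings of a subinterval, which is a contradiction.

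Thus $V(t)$ converges to some $V_\infty$. By \eqref{lip} and Theorem \ref{T3}, the solution converges to $(r^{V_\infty},V_\infty+w^{V_\infty})$. Passing to the limit in \eqref{delay} gives $\cF[V_\infty]=\kappa V_\infty$, so this state is a steady solution. \qed

\section{Ergodic structure for non-degenerate shaking}\label{s7}

We prove Theorem \ref{T2}. With Theorem \ref{T3} available, we can use the Girsanov argument for equations with memory of \cite{EMS,BaM}. Consider
\begin{equation}\label{sde}
\D V=\big(\cF[V]-\kappa V\big)\D t+\sigma\,\D W .
\end{equation}
By \eqref{lip} and Picard iteration, this equation has a unique solution for any given past and any continuous driving path. The solution depends measurably on both.

\subsection{Existence of a stationary solution}
The drift $\cF$ is bounded. By \eqref{lip}, it is continuous for locally uniform convergence of paths. For $t\ge0$, a solution of \eqref{sde} is the sum of an Ornstein--Uhlenbeck process and a bounded function with bounded derivative. The time averages of its shifted laws are therefore tight on $C_{\rm loc}(\R;\R^d)$.

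As in It\^o and Nisio \cite{IN}, any limit point is the law of a stationary solution $V^*$ of \eqref{sde} on $\R$. Then $(r^{V^*},V^*+w^{V^*})$ is a stationary solution of \eqref{E1}--\eqref{E3}. Any stationary solution of \eqref{sde} differs from a stationary Ornstein--Uhlenbeck process by a bounded function, so $|V^*|_{\gamma,0}<\infty$ almost surely.

\subsection{Comparison with an arbitrary solution}

\begin{Lemma}\label{L7}
Let $V^*$ be any stationary solution of \eqref{sde}, and let $V$ be the mean velocity of a dissipative martingale solution. On an enlarged probability space there is a process $\widetilde V$ whose law is absolutely continuous with respect to that of $V^*$, and such that $|V-\widetilde V|_{\gamma,t}\to0$ almost surely.
\end{Lemma}

\begin{proof}
Adjoin an independent copy of $V^*|_{(-\infty,0]}$ to the initial $\sigma$-field. Let $\widetilde V$ be equal to this copy for $t\le0$, and put
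\[
\widetilde V(t)=V(t)+\big(V^*(0)-V(0)\big)e^{-t}\qquad\text{for }t\ge0 .
\]
Then $|V-\widetilde V|_{\gamma,t}\le C_\omega e^{-\gamma t}$, with a finite random constant $C_\omega$. By \eqref{delay}, $\widetilde V$ solves \eqref{sde} with $W$ replaced by $W+\int_0^\cdot h\,\D t$, where
\[
\sigma h=\cF[V]-\cF[\widetilde V]+\kappa(\widetilde V-V)+\sr_0-\big(V^*(0)-V(0)\big)e^{-t}.
\]
Since $\sigma$ is invertible, this defines an adapted process $h$. By \eqref{lip} it decays exponentially, so $\int_0^\infty|h|^2\,\D t<\infty$ almost surely.

Apply Girsanov's theorem to $h$ stopped when $\int_0^t|h|^2$ reaches $n$, and let $n\to\infty$. The joint law of the adjoined past and the shifted noise is absolutely continuous with respect to the joint law of that past and $W$. The solution map of \eqref{sde} sends these two laws to those of $\widetilde V$ and $V^*$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
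Let $\Phi$ be a bounded Lipschitz function of the values of $(\vr,\vr v,V)$ at finitely many times. For a path $V$, let $\mathsf A(V)$ be the limit, if it exists, of the time averages of $\Phi$ along the shifts of $(r^V,r^Vw^V,V)$.

By Birkhoff's theorem, $\mathsf A(V^*)$ exists almost surely. By Lemma \ref{L7}, so does $\mathsf A(\widetilde V)$. By \eqref{lip} and Theorem \ref{T3}, the time averages of $\Phi$ along the given dissipative martingale solution converge to $\mathsf A(\widetilde V)$.

We claim that $\mathsf A(V^*)$ is almost surely constant. Otherwise, some shift invariant event $\{\mathsf A(V^*)\le x\}$ has probability strictly between $0$ and $1$. Forward and backward ergodic averages agree almost surely. So, up to a null set, this event is determined by the past of $V^*$ before any given time. Conditioning on it leaves $W$ a Wiener process and produces another stationary solution $V^{**}$ of \eqref{sde}.

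Apply Lemma \ref{L7} with $V^{**}$ as the reference process, and with the fluid solution generated by $V^*$. It shows that $\mathsf A(V^*)\le x$ almost surely, which is a contradiction.

Consequently, along every dissipative martingale solution, the time averages of $\Phi$ converge almost surely to the expectation of $\Phi$ under the stationary solution generated by $V^*$. A countable convergence determining family of observables at a single time gives $\mathfrak e_T\to\mathfrak m$.

If the given solution is itself stationary, we take expectations in this limit. Its finite-dimensional distributions then agree with those of the solution generated by $V^*$. This proves uniqueness. \qed

\end{document}
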